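# A slicing proof of symmetry in the Caffarelli–Kohn–Nirenberg inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the 2011 symmetry theorem of Dolbeault, Esteban and Loss, including the sharp constant and all cases of equality. The proof follows the $L^{(p+2)/2}$ norm of a function on the cross-sections of the cylinder. The Cauchy–Schwarz inequality then reduces the theorem to an inequality on the sphere, which we prove by integrating one exact derivative. An optional last section shows that the same reduction reaches the optimal Felli–Schneider range.

## 1. Introduction

Let $N\ge2$, $d=N-1$ and $a_c=(N-2)/2$. For $a<a_c$ and $a<b<a+1$, put
$$p=\frac{N}{a_c-a+b},\qquad \Lambda=(a_c-a)^2 .$$
The condition on $b$ says that
$$p>2,\qquad (d-1)(p-2)<4. \tag{1}$$
Let $C_{a,b}$ be the best constant in the Caffarelli–Kohn–Nirenberg inequality
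$$\Big(\int_{\mathbb R^N}\frac{|f|^p}{|x|^{bp}}\,dx\Big)^{2/p}\le C_{a,b}\int_{\mathbb R^N}\frac{|\nabla f|^2}{|x|^{2a}}\,dx, \tag{2}$$
where $f$ ranges over the corresponding completion of $C_c^\infty(\mathbb R^N)$.

From now on, $\nabla$ and $\Delta$ act on $\mathbb S^d$, and $d\omega$ is the uniform probability measure. The usual substitution
$$s=\log|x|,\qquad \omega=x/|x|,\qquad u(s,\omega)=|x|^{a_c-a}f(x)$$
identifies the above completion with $H^1(\mathcal C)$, where $\mathcal C=\mathbb R\times\mathbb S^d$. The two integrals in (2) become $|\mathbb S^d|\,\|u\|_p^p$ and $|\mathbb S^d|\,\mathcal E(u)$, where
$$\mathcal E(u)=\int_{\mathcal C}\big(u_s^2+|\nabla u|^2+\Lambda u^2\big)\,ds\,d\omega .$$
Define
$$U(s)=\Big(\cosh\tfrac{(p-2)\sqrt\Lambda}{2}\,s\Big)^{-2/(p-2)},\qquad u_*=\big(\tfrac{p\Lambda}2\big)^{1/(p-2)}U .$$
Differentiation gives
$$U'^2=\Lambda(U^2-U^p),\qquad -U''+\Lambda U=\tfrac{p\Lambda}{2}U^{p-1}. \tag{3}$$

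**Theorem A** ([DEL12, Theorems 1, 2 and 4]). *Let $a<0$ and*
$$\frac{N(N-1)+4N\Lambda}{6(N-1)+8\Lambda}+a-a_c\le b<a+1 .$$
*Equivalently, let $p>2$ and $a_c^2<\Lambda\le\Lambda_\star:=\dfrac{d\,(6-p)}{4(p-2)}$. Then the following hold.*

*(i) The extremals of (2) are radial. On the cylinder they are exactly the functions $cU(s-s_0)$, with $c\ne0$ and $s_0\in\mathbb R$.*

*(ii) The best constant is*
$$C_{a,b}=\frac{2}{p\Lambda}\left[\frac{(p^2-4)\sqrt\Lambda\;\Gamma\big(\frac2{p-2}+\frac12\big)}{8\sqrt\pi\,|\mathbb S^{d}|\;\Gamma\big(\frac2{p-2}\big)}\right]^{\frac{p-2}p}.$$

*(iii) If $u\in H^1_{\rm loc}(\mathcal C)$ is a nonzero, nonnegative solution of $-u_{ss}-\Delta u+\Lambda u=u^{p-1}$ with $\|u\|_p\le\|u_*\|_p$, then $u$ is a translate of $u_*$.*

The hypotheses give $p-2\le 4d/(d+4\Lambda)<4d/(d^2-d+1)$. They therefore imply both (1) and $p<6$.

The formula in (ii) agrees with [DEL12, Theorem 1], except for a misprint there in the sign of the exponent of $|\mathbb S^d|$. The sign is correct in Section 4 of that paper.

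### Previous proofs

The original proof [DEL12] imports three results:

- the existence of extremals on the noncompact cylinder [CW];
- the sharp one-bound-state Lieb–Thirring inequality, with its cases of equality;
- the sharp subcritical Sobolev inequality on the sphere, due to Bidaut-Véron and Véron [BV] and Beckner [B].

It combines these in a five-step estimate and then analyses equality, with a separate argument at $\Lambda=\Lambda_\star$. The sphere inequality is proved in [BV] from Bochner's formula, and in [B] from the sharp Hardy–Littlewood–Sobolev inequality. A one-variable version of the Bochner computation appears in [DEKL].

Symmetry fails for $\Lambda>\Lambda_{\rm FS}:=4d/(p^2-4)$, by Felli and Schneider [FS]. Dolbeault, Esteban and Loss [DEL16] later proved it for all $\Lambda\le\Lambda_{\rm FS}$, and showed that $u\in L^p$ suffices in (iii). Their proof uses a carré du champ identity on a noncompact space, an angular estimate, and asymptotic estimates to justify the integrations by parts. Dupaigne, Gentil and Zugmeyer [DGZ] recast this method on a weighted sphere. Fan, Li and Zhang [FLZ] recently gave a different proof for $N\ge3$, which also covers other powers of the gradient. It goes through the existence, regularity and rigidity of weighted isoperimetric sets.

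### What is new

Sections 2 and 3 are a complete proof of Theorem A. There are two simplifications.

1. **One pointwise estimate does the work on the cylinder.** Estimate (6) below applies to every function in $H^1(\mathcal C)$. We need no existence theorem on the cylinder, no Lieb–Thirring or other sharp one-dimensional inequality, and no asymptotics. The endpoint $\Lambda=\Lambda_\star$ needs no separate treatment.
2. **The sphere inequality is proved from one exact derivative**, identity (10). No Bochner formula, flow or discriminant is involved, and all dimensions are treated together.

The only background used is the non-sharp Sobolev and Rellich embeddings, elliptic regularity on the sphere, and the strong maximum principle.

Section 4 is not needed for Theorem A. It uses the same reduction to give a new proof of the optimal range.

**Theorem B** (first proved in [DEL16]). *Conclusions (i)–(iii) hold whenever (1) holds and $0<\Lambda\le\Lambda_{\rm FS}$.*

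For functions of $s$ alone, Section 2 is essentially the classical argument of Sz.-Nagy [N]. Lemma 2 is a standard reflection argument; see [SW, BWW]. Identity (10) is in the spirit of the Pohozaev and Kazdan–Warner identities. To my knowledge, the reduction in Section 2 and this use of (10) are new.

## 2. Slicing the cylinder

Put $r=(p+2)/2$. For $v\in H^1(\mathbb S^d)$, write $E(v)=\int(|\nabla v|^2+\Lambda v^2)\,d\omega$. Consider the statement
$$\Lambda\int v^p\,d\omega\le\|v\|_r^{p-2}\,E(v)\quad\text{for all }0\le v\in H^1(\mathbb S^d),\ \text{with equality only for constants.} \tag{S}$$

**Proposition 1.** *If (1) and (S) hold, then so do (i)–(iii).*

*Proof.* Let $J=\int_{\mathbb R}U^p\,ds$. By (3), $\mathcal E(U)=\frac p2\Lambda J$. We shall prove
$$\mathcal E(u)\ge\tfrac{p\Lambda}{2}J^{1-2/p}\,\|u\|_p^2\qquad\text{for all }u\in H^1(\mathcal C). \tag{4}$$
This is an equality for $u=U$.

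**The inequality.** Replacing $u$ by $|u|$, assume $u\ge0$ and $u\not\equiv0$. On each cross-section define
$$y(s)=\|u(s,\cdot)\|_r,\qquad P(s)=\int u^p\,d\omega,\qquad K(s)=\int u_s^2\,d\omega,\qquad E(s)=E(u(s,\cdot)).$$
By (1), $u\in L^p(\mathcal C)$. Hence $u^r=u^{p/2}u$ and $\partial_s(u^r)=ru^{p/2}u_s$ are integrable, so $y^r\in W^{1,1}(\mathbb R)$. Thus $y$ is continuous, tends to $0$ at $\pm\infty$, and is locally absolutely continuous where it is positive. Multiply $u$ by a constant so that
$$\max y=y(s_0)=1.$$

Almost everywhere on $\{y>0\}$, the Cauchy–Schwarz inequality gives
$$y^{p/2}|y'|=\Big|\int u^{p/2}u_s\,d\omega\Big|\le\sqrt{PK}. \tag{5}$$
Apply (S), then the arithmetic–geometric mean inequality, then (5):
$$K+E-\Lambda P\ \ge\ K+\Lambda P\,(y^{2-p}-1)\ \ge\ 2\sqrt\Lambda\,|y'|\sqrt{y^2-y^p}. \tag{6}$$
Where $y=0$ we have $P=0$, so the left side is nonnegative there too. Since $y$ goes from $0$ to $1$ and back to $0$, integration gives
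$$\mathcal E(u)-\Lambda\|u\|_p^p\ \ge\ 4\sqrt\Lambda\int_0^1\sqrt{t^2-t^p}\,dt .$$
For $u=U$, every step is an equality, by (3). The right side therefore equals $(\frac p2-1)\Lambda J$. By the weighted arithmetic–geometric mean inequality,
$$\mathcal E(u)\ge\tfrac{p\Lambda}2\Big[\tfrac2p\|u\|_p^p+\big(1-\tfrac2p\big)J\Big]\ge\tfrac{p\Lambda}2\,J^{1-2/p}\|u\|_p^2 .$$
This proves (4).

**Proof of (i).** Suppose that equality holds, with $u\ge0$ normalized as above. Then $\|u\|_p^p=J$, and (S) is an equality on almost every cross-section. Hence $u=y(s)$.

Since $y$ is a minimizer, it solves $-y''+\Lambda y=\mu y^{p-1}$ with $\mu=\mathcal E(u)/\|u\|_p^p=p\Lambda/2$. Also $y(s_0)=1$ and $y'(s_0)=0$. Uniqueness for this initial value problem gives $y=U(\cdot-s_0)$.

For an extremal of arbitrary sign, we have shown that $|u|=cU(s-s_0)>0$. Then $u/|u|\in H^1_{\rm loc}$ takes only the values $\pm1$, so it is constant.

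**Proof of (ii).** By (4), $C_{a,b}=\frac2{p\Lambda}(|\mathbb S^d|J)^{-(p-2)/p}$. The beta integral $\int_{\mathbb R}(\cosh t)^{-k}dt=\sqrt\pi\,\Gamma(\frac k2)/\Gamma(\frac{k+1}2)$ gives
$$J=\frac{8\sqrt\pi\;\Gamma\big(\frac2{p-2}\big)}{(p^2-4)\sqrt\Lambda\;\Gamma\big(\frac2{p-2}+\frac12\big)} .$$

**Proof of (iii).** Let $\eta(s)=\chi(s/R)$, where $\chi\in C_c^\infty(\mathbb R)$, $0\le\chi\le1$, and $\chi=1$ near $0$. Test the equation with $\eta^2u$ and use Hölder's inequality:
$$\mathcal E(\eta u)=\int\eta^2u^p+\int\eta'^2u^2\le\|u\|_p^p+CR^{-1-2/p}\|u\|_p^2 .$$
Letting $R\to\infty$ shows that $u\in H^1(\mathcal C)$ and
$$\mathcal E(u)\le\|u\|_p^p\le\|u_*\|_p^{p-2}\|u\|_p^2=\tfrac{p\Lambda}2J^{1-2/p}\|u\|_p^2 .$$
So $u$ is an extremal. By (i), $u=cU(s-s_0)$, and the equation forces $c^{p-2}=p\Lambda/2$. ∎

## 3. The inequality on the sphere

For a unit vector $e$, let $\sigma$ be the reflection in $e^\perp$ and let $H=\{\omega:\omega\cdot e>0\}$. The *polarization* $\tilde v$ of $v$ equals $\max(v,v\circ\sigma)$ on $H$ and $\min(v,v\circ\sigma)$ elsewhere. This operation only exchanges values at mirror points. It preserves all Lebesgue norms and the Dirichlet integral.

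**Lemma 2.** *Let $h$ be smooth on $(0,\infty)$. Suppose that $v$ and all its polarizations are smooth positive solutions of $\Delta v=h(v)$ on $\mathbb S^d$. Then $v=V(z)$, where $z=\omega\cdot e_0$ for some unit vector $e_0$, and $V$ is nondecreasing.*

*Proof.* On $H$, the function $|v-v\circ\sigma|=\tilde v-\tilde v\circ\sigma$ is a nonnegative solution of a linear equation $\Delta\phi=c(\omega)\phi$ with $c$ bounded. By the strong maximum principle, it vanishes either everywhere or nowhere on $H$. So $v-v\circ\sigma$ has a constant sign ($+$, $-$ or $0$) on $H$. This is the sign of
$$\int_H(v-v\circ\sigma)\,(\omega\cdot e)\,d\omega=\xi\cdot e,\qquad\text{where }\ \xi=\int_{\mathbb S^d}\omega\,v\,d\omega .$$
Given $\omega\ne\omega'$, take $e=(\omega-\omega')/|\omega-\omega'|$. Then $\omega\in H$ and $\sigma\omega=\omega'$. Hence $v(\omega)-v(\omega')$ has the sign of $\xi\cdot\omega-\xi\cdot\omega'$, which proves the lemma. ∎

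For such a function, writing $\nu=1-z^2$, we have
$$|\nabla v|^2=\nu V'^2,\qquad \Delta v=\nu V''-d\,zV' . \tag{7}$$
The function $\theta\mapsto V(\cos\theta)$ is the restriction of $v$ to a great circle. It is smooth, and even about $0$ and $\pi$. Hence $V'$ is bounded on $(-1,1)$, and by (7) so is $\nu V''$.

**Lemma 3** (the inequality of [BV, B]). *Let $d\ge1$, $q>2$, $(d-2)q<2d$ and $\lambda=d/(q-2)$. Then*
$$\lambda\|v\|_q^2\le\int\big(|\nabla v|^2+\lambda v^2\big)\,d\omega\qquad\text{for all }v\in H^1(\mathbb S^d).$$

*Proof.* By Rellich's theorem, the quotient $\int(|\nabla v|^2+\lambda v^2)/\|v\|_q^2$ has a minimizer $v\ge0$. It suffices to show that $v$ is constant.

After multiplication by a constant, $v$ solves $\Delta v=\lambda v-v^{q-1}$. It is smooth and positive, by elliptic regularity and the strong maximum principle. Its polarizations are minimizers with the same norms, so they solve the same equation. By Lemma 2, $v=V(z)$ with $V'\ge0$, and
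$$\nu V''-d\,zV'=\lambda V-V^{q-1}. \tag{8}$$
Differentiate (8), and use (8) again to eliminate $V^{q-2}$:
$$\nu V'''-(d+2)zV''-d\,V'=-(q-2)\lambda V'+(q-1)\frac{V'}V\big(\nu V''-d\,zV'\big).$$
Since $(q-2)\lambda=d$, this is
$$\nu\Big(V'''-(q-1)\frac{V'V''}V\Big)=(d+2)\,z\Big(V''-\gamma\frac{V'^2}V\Big),\qquad\gamma=\frac{d(q-1)}{d+2}. \tag{9}$$
Put
$$\delta=q-2\gamma=\frac{2d-(d-2)q}{d+2}>0,\qquad F=V^{1-\delta}\Big(V''-\gamma\frac{V'^2}V\Big).$$
The product rule gives
$$F'=V^{1-\delta}\Big(V'''-(q-1)\frac{V'V''}V\Big)+\gamma\delta\,V^{-1-\delta}V'^3 .$$
Thus (9) says exactly that
$$\big(\nu^{1+d/2}F\big)'=\gamma\delta\,\nu^{1+d/2}\,V^{-1-\delta}\,V'^3 . \tag{10}$$
The left side has integral zero over $(-1,1)$, because $\nu F$ is bounded. The right side is nonnegative. Hence $V'\equiv0$. ∎

**Proof of Theorem A.** Let $q=2(p+2)/(6-p)$. Then
$$\frac{p-2}r+\frac2q=1,\qquad \frac d{q-2}=\Lambda_\star,$$
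and $(d-2)q<2d$ is equivalent to the second condition in (1). Hölder's inequality and Lemma 3 give
$$\int v^p\le\|v\|_r^{p-2}\|v\|_q^2\le\|v\|_r^{p-2}\int\Big(\frac{|\nabla v|^2}{\Lambda_\star}+v^2\Big)\le\frac1\Lambda\,\|v\|_r^{p-2}E(v).$$
Equality in Hölder's inequality makes $v^r$ and $v^q$ proportional. Since $q/r=4/(6-p)>1$, the function $v$ then takes at most two values. An $H^1$ function with this property has zero gradient almost everywhere, so it is constant.

Thus (S) holds, and Proposition 1 applies. ∎

## 4. Complement: the optimal range

To prove Theorem B, we prove (S) directly instead of passing through Hölder's inequality. After division by $\Lambda$, (S) becomes stronger as $\Lambda$ increases, so we may take $\Lambda=\Lambda_{\rm FS}$. Put
$$m=\frac{p+2}{p-2},\qquad \kappa=\frac dm .$$
Condition (1) gives $m>d$.

Step 2 below is an axially symmetric form of the integrated curvature estimates of [BV, DEL16]. An Euler–Lagrange equation of the form (11) is treated in [GN], under a curvature–dimension condition, by a divergence identity in two more dimensions. That device suggested the two weights in Step 3.

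**Step 1: a minimizer.** Minimize $\|v\|_r^{p-2}E(v)/\|v\|_p^p$ over $H^1(\mathbb S^d)\setminus\{0\}$. When $\|v\|_r=1$, the non-sharp Gagliardo–Nirenberg inequality gives
$$\|v\|_p^p\le C\,E(v)^{d/(2m-d)} .$$
The exponent is less than $1$. So normalized minimizing sequences are bounded in $H^1$, and Rellich's theorem gives a minimizer. To prove (S), it suffices to show that every minimizer $v\ge0$ is constant.

Such a minimizer solves
$$-\Delta v+\Lambda v+\frac{(p-2)E(v)}{2\int v^r}\,v^{p/2}=\frac{p\,E(v)}{2\int v^p}\,v^{p-1}. \tag{11}$$
As before, $v$ is smooth and positive, and Lemma 2 shows that it depends only on $z$. Substitute $v=w^{-(m-1)/2}$. Then (11) becomes
$$w\Delta w-\tfrac{m+1}2|\nabla w|^2+\tfrac{m-1}2\kappa w^2+Bw=\tfrac{m+1}2A,$$
where $A$ is a constant and
$$B=\frac{\int\big(w^{-m-1}|\nabla w|^2+\kappa w^{1-m}\big)}{\int w^{-m}}>0 .$$
Define $Z$ by the first of the following relations. The second is then the equation for $w$, and the third is the formula for $B$ after an integration by parts:
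$$\frac{\Delta w}m=Z+B-\kappa w,\qquad |\nabla w|^2=\frac{2m}{m+1}wZ+2Bw-\kappa w^2-A,\qquad \int Zw^{-m}=0. \tag{12}$$
Suppose, for a contradiction, that $w$ is not constant.

**Step 2: a positive integral.** Let
$$G=\tfrac12\Delta|\nabla w|^2-\nabla w\cdot\nabla\Delta w-\tfrac1m(\Delta w)^2-(m-1)\kappa|\nabla w|^2 .$$
We claim that
$$\int w^{-\beta}G\,d\omega>0\qquad\text{for every }\beta>0. \tag{13}$$
By (7), with primes denoting derivatives in $z$, the first two terms of $G$ add up to
$$\nu^2w''^2-2z\nu w'w''+d\,z^2w'^2+(d-1)\nu w'^2 .$$
It follows that
$$mG=(m-1)\nu^2w''^2-(m-d)\,\nu^{1-d/2}\big(z\nu^{d/2}w'^2\big)' .$$
Under $d\omega$, the variable $z$ has density proportional to $\nu^{d/2-1}$. Two integrations by parts give
$$\int_{-1}^1w^{-\beta}\big(z\nu^{d/2}w'^2\big)'=\beta\int_{-1}^1z\nu^{d/2}w^{-\beta-1}w'^3=\frac\beta{d+2}\int_{-1}^1\nu^{1+d/2}\big(w^{-\beta-1}w'^3\big)' .$$
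The boundary terms vanish because $w'$ is bounded. With $g=w'^2/w$ and $t=(m-d)\beta/(d+2)>0$, we obtain
$$m\int w^{-\beta}G\,d\omega=\int\nu^2w^{-\beta}\Big[(m-1)w''^2-3t\,w''g+(\beta+1)\,t\,g^2\Big]d\omega .$$
The quadratic form in $(w'',g)$ is positive definite, since
$$9t\le3(m-1)\beta<4(m-1)(\beta+1).$$
This proves (13).

**Step 3: two choices of $\beta$.** Insert the first two relations of (12) into the first three terms of $G$. The terms without $Z$ cancel, leaving
$$G=\tfrac m{m+1}\Delta(wZ)-m\nabla w\cdot\nabla Z-Z\Delta w .$$
Integration by parts on the sphere gives
$$(m+1)\int w^{-\beta}G=\int Zw^{-\beta}\Big[(m^2-1-m\beta)\Delta w-m\beta(m-\beta)\frac{|\nabla w|^2}w\Big].$$
Let $T=\int Zw^{1-m}$. For $\beta=m$, (12) and (13) give
$$0<-\int Zw^{-m}\,\frac{\Delta w}m=-\int Z^2w^{-m}+\kappa T .$$
For $\beta=m-1$, they give
$$0<\int Zw^{-m}\Big(\frac{w\Delta w}m-|\nabla w|^2\Big)=-\frac{m-1}{m+1}\int Z^2w^{1-m}-BT .$$
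The first inequality forces $T>0$, and the second forces $T<0$. This contradiction shows that $w$ is constant. Hence (S) holds, and Proposition 1 proves Theorem B. ∎
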